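\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the Coffman--Sethi conjecture]
{Three error bounds for the LD algorithm\\
and a short proof of the Coffman--Sethi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LD algorithm of Coffman and Sethi looks for a schedule of small makespan
among the flowtime-optimal schedules on $m$ identical machines. Their conjecture
of 1976, that its worst-case ratio is $\frac{5m-2}{4m-1}$, was proved by Ravi and
Tun\c{c}el using a structure theory of minimal counterexamples developed with
Huang. We give a direct and self-contained proof. Three elementary bounds on the
additive error of the algorithm, added with suitable weights, yield the exact
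ratio for all numbers of machines and jobs at once.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that $n$ independent jobs with nonnegative real processing times are to be
run, without pre-emption, on $m\geq 2$ identical machines, starting from time zero.
If job $j$ finishes at time $C_j$, two standard measures of the schedule are
\begin{itemize}
\item its \emph{makespan}, $\max_j C_j$, and
\item its \emph{total flowtime}, $\sum_j C_j$.
\end{itemize}
Schedules of least total flowtime are called \emph{flowtime-optimal}. The
\emph{Flowtime-Makespan (FM)} problem asks for one of them whose makespan is least.

Flowtime-optimal schedules have a classical description, due to Conway, Maxwell and
Miller \cite{CMM}. Add jobs of length zero until $n=mk$ for an integer $k\geq 3$.
The $m$ longest jobs form \emph{rank} $1$, the next $m$ form rank $2$, and so on.
Then the flowtime-optimal schedules are exactly those in which every machine runs
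one job of each rank, in the order $k,k-1,\ldots,1$, without idle time. This is
understood up to exchanging jobs of equal length and moving jobs of length zero,
neither of which affects the makespan. What remains is to distribute each rank over
the machines, and doing so optimally is NP-hard \cite{BCS}.

Without the flowtime constraint, Graham \cite{G66,G69} showed that list scheduling
has worst-case ratio $2-\frac1m$, and that taking the longest jobs first improves
this to $\frac43-\frac1{3m}$. Coffman and Sethi \cite{CS} adapted the latter rule to
the FM problem. Their LD algorithm distributes the ranks in the order
$1,2,\ldots,k$, always giving longer jobs to less loaded machines, and then reverses
the sequence on each machine. They made the following conjecture.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\underline{Coffman--Sethi conjecture} \cite{CS}:
on $m$ machines, the largest possible ratio of the LD makespan to the optimal value
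of the FM problem is
\[
\frac{5m-2}{4m-1}.
\]}}
\end{center}

The lower bound comes from a family of instances given by Ravi, Tun\c{c}el and Huang
\cite{RTH}, whose three ranks are
\begin{equation}\label{eq:family}
(2m-1,2m,\ldots,3m-2),\qquad (m,m+1,\ldots,2m-1),\qquad (0,\ldots,0,m).
\end{equation}
After two ranks LD has placed a load of $4m-2$ on every machine, so its makespan is
$5m-2$. On the other hand, one machine can take the jobs of lengths $2m-1,\,m,\,m$,
and the others the jobs of lengths $2m-1+i,\,2m-i,\,0$ for $i=1,\ldots,m-1$. All
loads then equal $4m-1$, which is therefore the optimal value.

The upper bound was proved by Ravi and Tun\c{c}el \cite{RT}, building on \cite{RTH};
we know of no other proof. That argument passes to integer data, orders the
counterexamples by five successive criteria, and determines the structure of minimal
counterexamples of several types. Instances with at most three machines or at most
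three ranks are settled in \cite{RTH}, in part by linear programming, and a further
case analysis in \cite{RT} disposes of the rest.

The proof given here works directly with an arbitrary instance and uses no lemma from
those papers. Its main observation is that LD does at least as well as the rule which,
from some rank on, stops re-sorting the machines (Lemma~\ref{lem:freeze}). That rule
has an explicit makespan. Stopping after rank $1$ and after rank $2$ gives two bounds
on the error of LD, and a standard averaging argument gives a third
(Proposition~\ref{prop:three}). The conjectured inequality follows from a weighted sum
of the three.

Several ingredients are known, and are proved below only for completeness.
Lemma~\ref{lem:opposite} is a classical rearrangement inequality; see Day \cite{Day}
and \cite[Chapter~6]{MOA}. We work in the more general problem of permuting the
entries within the columns of a matrix to minimize the largest row sum, studied by
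Coffman and Yannakakis \cite{CY} and by Hsu \cite{Hsu}. Opposite ordering is a familiar
improvement step for that problem (see \cite{Haus}).
Proposition~\ref{prop:three}(i) is the ratio $2-\frac1m$ that Hsu obtained for it; the
proof combines Graham's averaging with a bound on the difference between loads, much as
in \cite{RTH,RT}. Finally, we subtract from each rank its shortest processing time. This
transformation underlies the algorithm of Eck and Pinedo \cite{EP}, and a related
normalization appears in \cite{RTH}.

Section~\ref{sec:2} fixes the notation and proves two lemmas. Section~\ref{sec:3}
deduces the three bounds and the conjecture.

\section{The LD algorithm, notation and two lemmas}
\label{sec:2}

An \emph{array} consists of $k\geq3$ ranks of $m$ jobs each. We list the processing
times of rank $r$ in \emph{nondecreasing} order, as a vector $x(r)\in\R^m$:
\[
0\leq\mu_r:=x_1(r)\leq x_2(r)\leq\cdots\leq x_m(r)=:\lambda_r .
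\]
An \emph{assignment} distributes the jobs so that every machine receives one job of
each rank. The \emph{load} of a machine is the total length of its jobs, and $t^*$ is
the minimum, over all assignments, of the largest load. An instance of the FM problem
is an array that also satisfies
\begin{equation}\label{eq:ranks}
\lambda_r\leq\mu_{r-1}\qquad\text{for } r\in\{2,\ldots,k\}.
\end{equation}
We do not assume \eqref{eq:ranks} until the proof of Theorem~\ref{thm:main}.

The \emph{profile} $a(r)\in\R^m$ lists, in \emph{nonincreasing} order, the loads
produced by LD from the first $r$ ranks. Since the $j$th most loaded machine receives
the $j$th shortest job of the next rank, we have $a(0)=0$ and
\[
a(r)\ \text{ is the nonincreasing rearrangement of }\ a(r-1)+x(r),
\]
however ties are broken. The LD makespan is $t_{LD}:=a_1(k)$.

For $w\in\R^m$, let $S_j(w)$ be the sum of the $j$ largest entries of $w$; thus
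$S_1(w)$ is the largest entry. Empty sums are zero.

\begin{lemma}\label{lem:opposite}
Let $u\in\R^m$ be nonincreasing, let $v\in\R^m$ be nondecreasing, and let $u'$ and
$v'$ be any rearrangements of $u$ and $v$. Then $S_j(u+v)\leq S_j(u'+v')$ for every
$j\in\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
Permuting the coordinates of $u'$ and $v'$ together, we may assume that $u'=u$. If
$v'_i>v'_{i+1}$ for some $i$, swap these two entries of $v'$. The two affected entries
of $u+v'$ keep their total, and neither of the new values exceeds the old value
$u_i+v'_i$. Hence $S_j(u+v')$ does not increase. Finitely many such swaps turn $v'$
into $v$.
\end{proof}

Suppose that after rank $r$ we freeze the order of the machines, and give the $j$th
machine the $j$th shortest job of every later rank. The next lemma says that this is
never better than continuing with LD.

\begin{lemma}\label{lem:freeze}
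For every array and every $r\in\{1,\ldots,k\}$,
\[
t_{LD}\ \leq\ \Phi_r:=\max_{1\leq j\leq m}\Bigl\{a_j(r)+\sum_{s>r}x_j(s)\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $r<k$. The vector $v:=\sum_{s>r+1}x(s)$ is nondecreasing, and $a(r+1)$ is the
nonincreasing rearrangement of $a(r)+x(r+1)$. So, by Lemma~\ref{lem:opposite},
\[
\Phi_{r+1}=S_1\bigl(a(r+1)+v\bigr)\leq S_1\bigl(a(r)+x(r+1)+v\bigr)=\Phi_r .
\]
Since $\Phi_k=t_{LD}$, the lemma follows.
\end{proof}

\section{A direct proof of the Coffman--Sethi conjecture}
\label{sec:3}

\begin{proposition}\label{prop:three}
For every array, the error $e:=t_{LD}-t^*$ satisfies
\begin{enumerate}[\upshape(i)]
\item $e\leq\frac{m-1}{m}\,t^*$,
\item $e\leq\frac{m-1}{m}\sum_{r\geq3}\lambda_r$,
\item $e\leq\lambda_2+\sum_{r\geq4}\lambda_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We claim that any two entries of $a(r)$ differ by at most $t^*$. This is clear for
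$r=0$. For $r\geq1$ and $i<j$, the $i$th entry of $a(r-1)+x(r)$ minus the $j$th is
\[
\bigl(a_i(r-1)-a_j(r-1)\bigr)-\bigl(x_j(r)-x_i(r)\bigr).
\]
Both terms lie in $[0,t^*]$, the first by induction and the second because no job is
longer than $t^*$. This proves the claim. Comparing total loads now gives
\[
mt^*\ \geq\ \sum_{j=1}^m a_j(k)\ \geq\ t_{LD}+(m-1)(t_{LD}-t^*)\ =\ t^*+me .
\]

(ii) By Lemma~\ref{lem:freeze} with $r=2$, there is an index $j$ such that
\[
t_{LD}\leq a_j(2)+y,\qquad\text{where } y:=\sum_{r\geq3}x_j(r).
\]
In an optimal assignment, choose the $j$ machines that receive the most work from ranks
$1$ and $2$ combined. By Lemma~\ref{lem:opposite}, their work from these two ranks
totals at least
\[
S_j\bigl(a(1)+x(2)\bigr)=a_1(2)+\cdots+a_j(2)\geq j\,a_j(2).
\]
These machines also hold $j$ distinct jobs of each rank $r\geq3$, and the longest of
those $j$ jobs has length at least $x_j(r)$. Therefore $jt^*\geq j\,a_j(2)+y$, and
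\[
e\ \leq\ y-\frac yj\ \leq\ \frac{m-1}{m}\,y\ \leq\ \frac{m-1}{m}\sum_{r\geq3}\lambda_r .
\]

(iii) Applying Lemma~\ref{lem:opposite} to ranks $1$ and $3$ of an optimal assignment,
we get $S_1\bigl(a(1)+x(3)\bigr)\leq t^*$. Hence, by Lemma~\ref{lem:freeze} with $r=1$,
\[
t_{LD}\ \leq\ S_1\bigl(a(1)+x(3)\bigr)+\lambda_2+\sum_{r\geq4}\lambda_r
\ \leq\ t^*+\lambda_2+\sum_{r\geq4}\lambda_r . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every $m\geq2$, all instances of the FM problem on $m$ machines satisfy
\[
t_{LD}\ \leq\ \frac{5m-2}{4m-1}\,t^*,
\]
and equality holds for some instance with $t^*>0$.
\end{theorem}

\begin{proof}
Put $e:=t_{LD}-t^*$, $d_r:=\lambda_r-\mu_r$ and $M:=\mu_1+\cdots+\mu_k$. By
\eqref{eq:ranks} we have $d_r\leq\mu_{r-1}-\mu_r$ for $r\geq2$, so
$\mu_s\geq\sum_{r>s}d_r$ for every $s$. Adding these inequalities for $s=1,2,3$ gives
\begin{equation}\label{eq:M}
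M\ \geq\ d_2+2d_3+3\sum_{r\geq4}d_r
\ =\ 2\sum_{r\geq3}d_r+\Bigl(d_2+\sum_{r\geq4}d_r\Bigr).
\end{equation}

Now, for each $r$, shorten every job of rank $r$ by $\mu_r$. Every load of every
assignment drops by $M$, and every entry of $a(r)$ drops by $\mu_1+\cdots+\mu_r$. The
resulting array thus has optimal value $t^*-M$ and the same error $e$, and its longest
job of rank $r$ has length $d_r$. Using \eqref{eq:M}, and then the three parts of
Proposition~\ref{prop:three} for this array, we obtain
\begin{align*}
t^*\ &\geq\ (t^*-M)+2\sum_{r\geq3}d_r+\Bigl(d_2+\sum_{r\geq4}d_r\Bigr)\\
&\geq\ \frac{m}{m-1}\,e+\frac{2m}{m-1}\,e+e\ =\ \frac{4m-1}{m-1}\,e .
\end{align*}
Hence $t_{LD}=t^*+e\leq\frac{5m-2}{4m-1}\,t^*$. The instance \eqref{eq:family}, for
which $t_{LD}=5m-2$ and $t^*=4m-1$, attains equality.
\end{proof}

\end{document}
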